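\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{amssymb,dsfont}

\newcommand{\gene}[1]{\langle #1 \rangle}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\prob{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\leb{\mathcal{L}}
\def\trib{\mathcal{F}}
\def\types{\mathcal{T}}
\def\eps{\varepsilon}
\def\ind{\mathds{1}}
\def\uh{\underline{h}}
\def\oh{\overline{h}}
\DeclareMathOperator{\dist}{dist}

\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The spectrum of singularities of the hidden Markov tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perform the multifractal analysis of wavelet series drawn from the hidden Markov tree model, in any dimension, with any finite number of states, and with arbitrary scale-dependent transition probabilities and coefficient laws, assuming only that the series is uniformly H\"older. We give a variational formula for the positive part of the spectrum of singularities and prove that, above any positive level, only finitely many spectra can occur. We also find all the possible laws of the dimension of an iso-H\"older set: they are the atomic laws whose positive atoms form a summable set. For two states with power-law amplitudes, we obtain the whole spectrum in closed form, for Gaussian coefficients and with no restriction on the transitions. These results extend theorems of A.~Durand.
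\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A large wavelet coefficient of a natural signal or image is usually followed, at the same place and at the next scale, by other large coefficients. The \emph{hidden Markov tree} (HMT) model of M.~Crouse, R.~Nowak and R.~Baraniuk \cite{CNB} accounts for this persistence. Each dyadic cube carries an unobserved state taken from a finite set, and the states are passed down the dyadic tree by a Markov rule. The state of a cube selects the law, usually Gaussian, of its coefficients. All the parameters may vary with the scale. We are concerned with the pointwise regularity of the random function $R$ on the torus $\T^d=\R^d/\Z^d$ that is synthesized from such coefficients.

\begin{df}[H\"older exponent]
Regard $R$ as a periodic function on $\R^d$. Its H\"older exponent $h_R(x)$ at $x$ is the supremum of the $h\geq 0$ for which some polynomial $P$ satisfies $R(x')-P(x')=O(|x'-x|^h)$ as $x'\to x$.
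\end{df}

The \emph{iso-H\"older sets} and the \emph{spectrum of singularities} of $R$ are
\[
E_h=\{x\in\T^d \:|\: h_R(x)=h\} \qquad\text{and}\qquad d_R(h)=\dim E_h,
\]
where $h\in[0,\infty]$, $\dim$ is Hausdorff dimension and $\dim\emptyset=-\infty$.

The closest earlier work is that of A.~Durand \cite{D08}, who found the law of $d_R$ under four restrictions. The dimension is one; there are two states; a coefficient of generation $j$ is a deterministic function of the state, equal to $2^{-\uh j}$ or $2^{-\oh j}$; and the rate $\theta$ at which large coefficients propagate is less than one. He discovered that the spectrum can be random, since $d_R(\uh)$ may take two values. By contrast, series with independent coefficients have a deterministic spectrum, as shown by S.~Jaffard \cite{J00} and by J.-M.~Aubry and S.~Jaffard \cite{AJ}. Later studies of such series deal with $p$-exponents \cite{ELV}, with fractal supports \cite{EV} and with the sampling of Gibbs weights \cite{BS}. We know of none that lifts the restrictions of \cite{D08}. Even the passage to Gaussian coefficients needs an argument: C.~Esser, S.~Jaffard and B.~Vedel \cite{EJV} showed that Gaussian multipliers can change the H\"older exponent on a set of full dimension.

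We remove all four restrictions. For a general HMT model, Theorem~\ref{formula} expresses $\max(d_R,0)$ through the mean matrices of an auxiliary branching process. Theorem~\ref{finite} shows that $\max(d_R,\eps)$ takes finitely many values for each $\eps>0$, and gives their probabilities. One might expect finitely many states to allow only finitely many spectra. This is false, and Theorem~\ref{laws} gives the exact answer for the law of $d_R(h)$: it can be any atomic law whose positive atoms have a finite sum, and no other. These general results do not decide whether an iso-H\"older set of dimension at most zero is empty. For two states with power-law amplitudes, Theorem~\ref{two} settles this point too, and gives the spectrum in closed form.

The main step is to adjoin to the state of each cube the size of the largest coefficient below it. This quantity depends on the future, but adjoining it preserves the Markov property. Counting cubes according to their wavelet leaders at a single scale is the idea of F.~Bastin, C.~Esser and S.~Jaffard \cite{BEJ}, and gives upper bounds; we count their histories across scales. The lower bounds rest on a second moment method in the spirit of R.~Lyons \cite{L}. Uncountably many random measures have to be built at once, as in the work of N.~Attia and J.~Barral \cite{AB} on branching random walks. The construction behind Theorem~\ref{laws} is inspired by the branching processes with several rates of growth of I.~MacPhee and H.-J.~Schuh \cite{MS} and J.~D'Souza \cite{DS}.

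Section~\ref{presentation} defines the model and Section~\ref{results} contains the statements. After the lemmas of Section~\ref{prep}, the theorems are proven in Sections~\ref{proof12} to~\ref{proof4}.

\section{Presentation of the process}\label{presentation}

We use the supremum norm throughout, and $\leb$ denotes Lebesgue measure. Let $\Lambda_j$ be the set of half-open dyadic cubes of $\T^d$ with side $2^{-j}$, and let $\Lambda=\bigcup_{j\geq0}\Lambda_j$. A cube $\lambda\in\Lambda_j$ has \emph{generation} $\gene{\lambda}=j$. Its $2^d$ \emph{sons} are ordered once and for all by their relative positions. We write $3\lambda$ for the union of the cubes $\lambda+2^{-j}e$, with $e\in\{-1,0,1\}^d$. A \emph{branch} is a sequence $(\lambda_j)_{j\geq0}$ in which $\lambda_0=\T^d$ and $\lambda_{j+1}$ is a son of $\lambda_j$. Its \emph{limit} is the point common to the closures of its cubes.

Let $A$ be a set of $M<\infty$ states. For $a\in A$ and $j\geq0$, let $\nu_{a,j}$ and $\rho_{a,j}$ be probability measures on $A^{2^d}$ and $\R^{2^d-1}$, respectively. On a complete probability space, consider states $X=(X_\lambda)_{\lambda\in\Lambda}$ and vectors $(C_\lambda)_{\lambda\in\Lambda}$ with the following properties.
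\begin{itemize}
\item The root state has an arbitrary law. Given the states up to generation $j$, the vectors formed by the states of the sons of the cubes $\lambda\in\Lambda_j$ are independent, with laws $\nu_{X_\lambda,j}$.
\item Given $X$, the vectors $C_\lambda$ are independent, with laws $\rho_{X_\lambda,\gene{\lambda}}$.
\end{itemize}
Let $\Psi^{(i)}_\lambda$ be the periodized Lemari\'e--Meyer wavelets \cite{LM}, normalized so that the functions $2^{d\gene{\lambda}/2}\Psi^{(i)}_\lambda$ are orthonormal. The process under study is
\[
R=\sum_{\lambda\in\Lambda}\sum_{i=1}^{2^d-1}C^{(i)}_\lambda\Psi^{(i)}_\lambda .
\]
Our only standing assumption is the usual one in wavelet multifractal analysis, namely that $R$ is uniformly H\"older:
\begin{equation}\label{unif}
\text{a.s.}\quad\exists\alpha>0\qquad \sup_{\lambda\in\Lambda}2^{\alpha\gene{\lambda}}|C_\lambda|<\infty .
\end{equation}
It holds, for instance, if the $\rho_{a,j}$ are Gaussian, with means and variances that decay exponentially in $j$.

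\section{Statement of the results}\label{results}

\subsection{Preliminary remarks}

The \emph{wavelet leader} $\ell_\lambda$ is the supremum of $|C_{\lambda'}|$ over the cubes $\lambda'\subseteq3\lambda$ with $\gene{\lambda'}\geq\gene{\lambda}$. We use the following criterion of S.~Jaffard \cite{J04}.

\begin{prp}\label{leaders}
Under \eqref{unif}, if a branch $(\lambda_j)$ has limit $x$, then
\[
h_R(x)=\liminf_{j\to\infty}\frac{-\log_2\ell_{\lambda_j}}{j}.
\]
\end{prp}

It is usually stated for the branch of cubes containing $x$. Any other branch with limit $x$ gives the same value, because two such branches satisfy $3\lambda'_{j+2}\subseteq3\lambda_j$.

For $\lambda\in\Lambda_j$, let $Y_\lambda$ be the largest $y\in\{0,\ldots,j^2\}$ such that $\min(1,|C_{\lambda'}|)\leq2^{-y}$ for every cube $\lambda'\subseteq\lambda$. Its law is computed from the parameters: for $1\leq y\leq j^2$, we have $\prob(Y_\lambda\geq y\,|\,X_\lambda=a)=q_j(a)$, where $(q_n)$ is the largest $[0,1]$-valued solution of
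\[
q_n(a)=\rho_{a,n}(\{|c|\leq2^{-y}\})\sum_{(a_i)\in A^{2^d}}\nu_{a,n}(\{(a_i)\})\prod_i q_{n+1}(a_i).
\]

We observe the process at the generations $k^2$, for $k\geq2$. The \emph{type} of a cube $\lambda\in\Lambda_{k^2}$ is the array of the pairs $(X_{\lambda'},Y_{\lambda'})$ carried by the $3^d$ cubes $\lambda'=\lambda+2^{-k^2}e$ that form $3\lambda$. It belongs to
\[
\types_k=\bigl(A\times\{0,\ldots,k^4\}\bigr)^{\{-1,0,1\}^d}.
\]
For $t\in\types_k$, let $y(t)$ be the smallest of the integers appearing in $t$. Let $\bar t$ be the array of its states alone, which we call a \emph{configuration}. There are $M^{3^d}$ configurations.

Start the model independently in the $3^d$ cubes that form $3\lambda$, from the states given by $\bar t$. We denote by $P_k(t)$ the probability that $\lambda$ then has type $t$. For $t'\in\types_{k+1}$, we denote by $G_k(t,t')$ the expected number, conditionally on that event, of subcubes of $\lambda$ with generation $(k+1)^2$ and type $t'$. If $P_k(t)=0$, we set $G_k(t,t')=0$. These numbers are deterministic and do not depend on $\lambda$.

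\subsection{Law of the spectrum of singularities}

A \emph{line} is a sequence $w=(t_k)_{k\geq p}$, with $p\geq2$ and $t_k\in\types_k$, such that $G_k(t_k,t_{k+1})>0$ for all $k\geq p$. We attach to it the quantities
\[
N_k(w)=\prod_{i=p}^{k-1}G_i(t_i,t_{i+1}),\quad
\Delta(w)=\liminf_{k\to\infty}\frac{\log_2N_k(w)}{k^2},\quad
h(w)=\liminf_{k\to\infty}\frac{y(t_k)}{k^2}.
\]
Let $V_k(c)$ be the number of cubes in $\Lambda_{k^2}$ with configuration $c$, and put
\[
u_k(w)=\frac1{k^2}\log_2\frac{N_k(w)}{P_k(t_k)},\qquad z_k(c)=\frac1{k^2}\log_2\max(1,V_k(c))\in[0,d].
\]
Thus $u_k(w)$ measures how many cubes with configuration $\bar t_k$ the line needs, and $z_k(\bar t_k)$ how many the hidden chain provides.

\begin{df}[active line]
A line $w=(t_k)$ is active if $\Delta(w)>0$ and
\[
\liminf_{k\to\infty}\bigl(z_k(\bar t_k)-u_k(w)\bigr)\geq0.
\]
\end{df}

\begin{thm}\label{formula}
With probability one, for every set $H\subseteq[0,\infty]$,
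\[
\max\bigl(0,\dim\{x\:|\:h_R(x)\in H\}\bigr)=\sup\{\Delta(w)\:|\:w\text{ active},\ h(w)\in H\},
\]
where $\sup\emptyset=0$. In particular, this gives $\max(0,d_R(h))$ for all $h$ simultaneously.
\end{thm}

The right-hand side is random only through the set of active lines, which depends on the hidden chain alone. The next result describes its law.

\begin{thm}\label{finite}
Let $\eps>0$. On an event of probability one, the set of active lines $w$ with $\Delta(w)>\eps$ takes at most
\[
\lceil d/\eps\rceil^{M^{3^d}}
\]
values, and so does the function $\max(d_R,\eps)$. For any lines $w^i=(t^i_k)$, $1\leq i\leq r$, with $\Delta(w^i)>\eps$,
\begin{equation}\label{probactive}
\prob(w^1,\ldots,w^r\text{ are active})=\lim_{k\to\infty}\prob\bigl(\forall i\quad z_k(\bar t^{\,i}_k)>u_k(w^i)-\eps\bigr),
\end{equation}
and finitely many of these probabilities determine the law of $\max(d_R,\eps)$.
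\end{thm}

\begin{thm}\label{laws}
Let $h\in(0,\infty)$ and let $\pi$ be a Borel probability measure on $\{-\infty\}\cup[0,d]$. The following are equivalent.
\begin{enumerate}
\item\label{lawsa} There is a model with finitely many states in which $d_R(h)$ has law $\pi$.
\item\label{lawsb} The measure $\pi$ is concentrated on $\{-\infty,0\}\cup\Sigma$, for some countable set $\Sigma\subseteq(0,d]$ such that $\sum_{s\in\Sigma}s<\infty$.
\end{enumerate}
For a model with $M$ states, one may take $\Sigma$ such that $\sum_{s\in\Sigma}s\leq dM^{3^d}$.
\end{thm}

\begin{rem}
Whether a spectrum of singularities can be random is discussed in \cite[Remark~2]{D08}, in connection with a question of S.~Jaffard. Theorem~\ref{laws} says how random $d_R(h)$ can be in the HMT model. Its proof shows that four states are enough to produce infinitely many positive values. In particular, the finiteness in Theorem~\ref{finite} fails for $\eps=0$.
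\end{rem}

\subsection{The case of two states}\label{twosub}

Let $A=\{0,1\}$. Let $S_j$ be the set of cubes of generation $j$ in state $1$. Let $\varphi_j$ and $\gamma_j$ be the generating function and the mean of the number of sons in state $1$ of such a cube. Put
\[
\theta=\liminf_{j\to\infty}\frac1j\sum_{i=j_0}^{j-1}\log_2\gamma_i
\]
if $\gamma_i>0$ for all $i$ from some $j_0$ on, and $\theta=-\infty$ otherwise. Let $\Theta$ be the set of limits of the branches that are eventually in state $1$. The following is the dyadic case of \cite[Theorems~1 and~2]{D09}.

\begin{prp}\label{Theta}
If $\theta<0$, then $\Theta$ is almost surely empty. If $\theta\geq0$, then almost surely $\Theta$ is empty or has dimension $\theta$, and
\[
\prob(\Theta=\emptyset)=\lim_{j\to\infty}\esp\bigl[f_j^{\#S_j}\bigr],\qquad\text{where}\qquad f_j=\lim_{n\to\infty}\varphi_j\circ\cdots\circ\varphi_{j+n}(0).
\]
\end{prp}

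Let $0<\uh<\oh\leq\infty$. Let $(\xi_\lambda)$ be independent and identically distributed vectors of $\R^{2^d-1}$ that are independent of $X$, are almost surely nonzero and have finite moments of all orders. Gaussian vectors are the main example. We take
\begin{equation}\label{twomodel}
C_\lambda=2^{-\uh\gene{\lambda}}\xi_\lambda\ \text{ if }X_\lambda=1,\qquad C_\lambda=2^{-\oh\gene{\lambda}}\xi_\lambda\ \text{ if }X_\lambda=0,
\end{equation}
the latter being zero if $\oh=\infty$. Put $\eta_j=1-\nu_{0,j}(\{(0,\ldots,0)\})$. Let $\beta=-\infty$ if $\sum_j2^{dj}\eta_j$ converges, and otherwise
\[
\beta=\limsup_{j\to\infty}\frac1j\log_2(2^{dj}\eta_j)\in[0,d].
\]
Let $h_*=\min(\oh,d\uh/\beta)$ if $\beta>0$, and $h_*=\oh$ if not. Finally, let $F$ be the event that all but finitely many cubes are in state $1$. As an increasing union, it has probability
\[
\prob(F)=\lim_{j\to\infty}\prob(\#S_j=2^{dj})\prod_{i\geq j}\nu_{1,i}(\{(1,\ldots,1)\})^{2^{di}}.
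\]

\begin{thm}\label{two}
In the model \eqref{twomodel}, whatever the transition probabilities, the following holds with probability one.
\begin{enumerate}
\item If $\beta=d$ or if $F$ occurs, then $h_R(x)=\uh$ for all $x\in\T^d$.
\item Otherwise, for all $h\in[0,\infty]$,
\[
d_R(h)=\begin{cases}
\max(\beta,\dim\Theta)&\text{if }h=\uh\\
\beta h/\uh&\text{if }\uh<h<h_*\\
d&\text{if }h=h_*\\
-\infty&\text{else.}
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
Together with Proposition~\ref{Theta}, this gives the complete law of $d_R$. If $\theta<d$, then $\prob(F)=0$. The spectra in \cite[Theorems~1 and~2]{D08} are the case $d=1$, $\xi_\lambda\equiv1$ and $\theta<1$. When $\theta=d$, three different spectra can occur, and $E_{h_*}$ need not have full measure. This happens, for example, if the states of generation one are independent and uniform, and every later cube inherits the state of its father.
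\end{rem}

\section{Preparatory lemmas}\label{prep}

We shall use two standard facts. The first is the mass distribution principle \cite[Chapter~4]{F}, in the following form. Let $\mu$ be a nonzero finite measure on the space of branches, and write $\mu(\lambda)$ for the mass of the branches through $\lambda$. If $\mu$-almost every branch has its limit in a set $E$ and satisfies $\liminf_j-j^{-1}\log_2\mu(\lambda_j)\geq s$, then $\dim E\geq s$. This form applies because a set of diameter at most $2^{-j}$ meets the closures of at most $3^d$ cubes of $\Lambda_j$. The second is L\'evy's zero-one law: an event occurs almost surely on the set where its conditional probabilities along a filtration generating it do not tend to zero.

Let $\trib^0_j$ be generated by the states of generation at most $j$ and the coefficients of generation less than $j$. Let $\trib_j$ be generated by $\trib^0_j$ and the variables $Y_\lambda$ with $\lambda\in\Lambda_j$.

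\begin{lem}\label{markov}
\begin{enumerate}
\item\label{markova} Every $Y_\lambda$ with $\gene{\lambda}\leq j$ is $\trib_j$-measurable. Given $\trib_j$, the families $(X_{\lambda'},C_{\lambda'})_{\lambda'\subseteq\lambda}$, for $\lambda\in\Lambda_j$, are independent. Each has the law of the model started in $\lambda$ from the state $X_\lambda$ and conditioned on the value of $Y_\lambda$.
\item\label{markovb} If a branch has limit $x$ and $\lambda_{k^2}$ has type $t_k$ for all large $k$, then $h_R(x)=\liminf_ky(t_k)/k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $Y_\lambda$ is the minimum of $\gene{\lambda}^2$, of $\lfloor-\log_2\min(1,|C_\lambda|)\rfloor$ and of the values of $Y$ at the sons of $\lambda$. This gives the measurability. Given $\trib_j^0$, the families in (\ref{markova}) are independent copies of the model started from the states $X_\lambda$. Each $Y_\lambda$ is a function of its own family, so conditioning further on these variables preserves independence.

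For (\ref{markovb}), note that $y(t_k)=\min(k^4,\lfloor-\log_2\min(1,\ell_{\lambda_{k^2}})\rfloor)$. The leaders decrease to zero along the branch and $(k+1)^2/k^2\to1$, so Proposition~\ref{leaders} applies.
\end{proof}

A \emph{segment ending at $k$} is a sequence $v=(t_p,\ldots,t_k)$, with $2\leq p\leq k$ and $t_i\in\types_i$. As $\#\types_i$ grows polynomially, there are $2^{O(k\log k)}$ of them. A cube of $\Lambda_{k^2}$ \emph{follows} $v$ if the cube of $\Lambda_{i^2}$ that contains it has type $t_i$ for $p\leq i\leq k$. Let $Z(v,\lambda)$ be the number of cubes included in $\lambda$ that follow $v$, and let $Z(v)=Z(v,\T^d)$. Let $Z_k(t)$ be the number of cubes of $\Lambda_{k^2}$ with type $t$. We write $vt'$ for the segment $v$ extended by $t'\in\types_{k+1}$, and we put
\[
\kappa_k=2^{k^{3/2}}.
\]
This sequence dominates the number of segments, but is smaller than any exponential of the generation $k^2$.

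\begin{lem}\label{conc}
With probability one, for all large $k$, all segments $v=(t_p,\ldots,t_k)$, all $t'\in\types_{k+1}$ and all $j\leq k^2$,
\begin{equation}\label{conc1}
\sum_{\lambda\in\Lambda_j}\bigl(Z(vt',\lambda)-G_k(t_k,t')Z(v,\lambda)\bigr)^2\leq\kappa_k\,G_k(t_k,t')Z(v),
\end{equation}
and, for all $t\in\types_k$,
\begin{equation}\label{conc2}
\bigl(Z_k(t)-P_k(t)V_k(\bar t)\bigr)^2\leq\kappa_k\,P_k(t)V_k(\bar t).
\end{equation}
\end{lem}

\begin{proof}
Condition on $\trib_{k^2}$, which determines the cubes that follow $v$. For such a cube $Q$, let $W_Q$ be the number of its subcubes with generation $(k+1)^2$ and type $t'$. By Lemma~\ref{markov}, $W_Q$ has mean $G=G_k(t_k,t')$. It is at most $2^{d(2k+1)}$, so its variance is at most $2^{d(2k+1)}G$. It depends only on the states and coefficients inside $3Q$, so it is correlated with at most $5^d$ of the variables $W_{Q'}$. Since $Z(vt',\lambda)$ is the sum of the $W_Q$ with $Q\subseteq\lambda$, the left-hand side of \eqref{conc1} has conditional expectation at most $5^d2^{d(2k+1)}GZ(v)$. By Markov's inequality, \eqref{conc1} fails with probability at most $5^d2^{d(2k+1)}/\kappa_k$.

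In the same way, condition on $\trib^0_{k^2}$ and write $Z_k(t)$ as a sum of $V_k(\bar t)$ indicators with mean $P_k(t)$. This shows that \eqref{conc2} fails with probability at most $5^d/\kappa_k$. There are $2^{O(k\log k)}$ inequalities for each $k$, so the Borel--Cantelli lemma concludes.
\end{proof}

Let $\Omega_0$ be the event of probability one on which \eqref{unif} and Lemma~\ref{conc} hold. The rest of this section, and the next one, are deterministic arguments on $\Omega_0$. We shall use the elementary fact that, for nonnegative numbers,
\begin{equation}\label{elem}
(z-q)^2\leq\kappa q\qquad\Longrightarrow\qquad q\leq2z+\kappa\quad\text{and}\quad z\leq2q+\kappa.
\end{equation}

\begin{lem}\label{dicho}
On $\Omega_0$, the following are equivalent for every line $w=(t_k)$ with $\Delta(w)>0$.
\begin{enumerate}
\item\label{da} The line $w$ is active.
\item\label{db} We have $\limsup_k(z_k(\bar t_k)-u_k(w))>-\Delta(w)$.
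\item\label{dc} For some $s\in(0,\Delta(w))$, we have $Z_k(t_k)\geq2^{-sk^2}N_k(w)$ infinitely often.
\end{enumerate}
When they hold, $\dim E_{h(w)}\geq\Delta(w)$.
\end{lem}

\begin{proof}
Write $N_k=N_k(w)$ and $\Delta=\Delta(w)$. Clearly (\ref{da}) implies (\ref{db}). If (\ref{dc}) fails, then \eqref{conc2} and \eqref{elem} show that, for every $s\in(0,\Delta)$ and all large $k$,
\[
P_k(t_k)\max(1,V_k(\bar t_k))\leq2Z_k(t_k)+\kappa_k+1\leq3\cdot2^{-sk^2}N_k.
\]
Hence (\ref{db}) fails as well.

Now assume (\ref{dc}) and fix $s'\in(s,\Delta)$. Choose an index $q$ at which the inequality in (\ref{dc}) holds. Take it so large that \eqref{conc1} and $N_k\geq2^{s'k^2}$ hold for all $k\geq q$, and that
\begin{equation}\label{qlarge}
\sum_{k\geq q}\bigl(2\kappa_k2^{-(s'-s)k^2}\bigr)^{1/2}\leq\frac12 .
\end{equation}
For $k\geq q$ and $\gene{\lambda}\leq k^2$, put
\[
v_k=(t_q,\ldots,t_k),\qquad B_k=\frac{Z_q(t_q)}{N_q}\,N_k\geq2^{(s'-s)k^2},\qquad\mu_k(\lambda)=\frac{Z(v_k,\lambda)}{B_k}.
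\]
Let $\|\cdot\|_j$ be the norm of $\ell^2(\Lambda_j)$. Dividing \eqref{conc1} by $B_{k+1}^2$ gives
\begin{equation}\label{incr}
\|\mu_{k+1}-\mu_k\|_j^2\leq\kappa_k\,\mu_k(\T^d)/B_{k+1}\qquad(j\leq k^2).
\end{equation}
We have $\mu_q(\T^d)=1$. By \eqref{incr} with $j=0$, \eqref{qlarge} and induction, $\mu_k(\T^d)\in[1/2,3/2]$ for all $k\geq q$. In particular $Z_k(t_k)\geq Z(v_k)\geq B_k/2$. By \eqref{conc2} and \eqref{elem}, $P_k(t_k)V_k(\bar t_k)\geq B_k/8$ for large $k$. As $B_k/N_k$ is constant, (\ref{da}) follows.

By \eqref{incr}, $\mu_k(\lambda)$ converges for every $\lambda$. The limit is additive, so it defines a measure $\mu$ on the space of branches, with mass at least $1/2$. A cube of $\Lambda_{k^2}$ that does not follow $v_k$ has no mass. By Lemma~\ref{markov}(\ref{markovb}), $\mu$-almost every branch therefore has its limit in $E_{h(w)}$.

Let $0<r<r'<\Delta$. Since $\|\mu_k\|_{k^2}^2=\mu_k(\T^d)/B_k$, summing \eqref{incr} yields
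\[
\|\mu\|_{k^2}\leq(2/B_k)^{1/2}+\sum_{i\geq k}(2\kappa_i/B_{i+1})^{1/2}=O\bigl(2^{-r'k^2/2}\bigr).
\]
So the cubes $\lambda\in\Lambda_{k^2}$ with $\mu(\lambda)>2^{-rk^2}$ have total mass $O(2^{-(r'-r)k^2})$, which is summable. Hence $\mu$-almost every branch satisfies $\mu(\lambda_{k^2})\leq2^{-rk^2}$ for large $k$. As $(k+1)^2/k^2\to1$, the mass distribution principle gives $\dim E_{h(w)}\geq r$. It remains to let $r\to\Delta$.
\end{proof}

\section{Proof of Theorems \ref{formula} and \ref{finite}}\label{proof12}

We work on $\Omega_0$. The lower bound in Theorem~\ref{formula} is contained in Lemma~\ref{dicho}. For the upper bound, let $s$ exceed the supremum in the theorem, so that $s>0$. Let $x$ satisfy $h_R(x)\in H$. Let $t_k$ be the type of the cube of $\Lambda_{k^2}$ that contains $x$, and let $v_k=(t_2,\ldots,t_k)$. We claim that
\begin{equation}\label{small}
Z(v_k)\leq2^{sk^2}\quad\text{for infinitely many }k.
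\end{equation}
Suppose not, and put $Q_k=G_k(t_k,t_{k+1})Z(v_k)$. By \eqref{conc1} with $j=0$ and by \eqref{elem}, we have for large $k$
\[
Q_k\geq2^{sk^2}/4\qquad\text{and}\qquad\Bigl|\frac{Z(v_{k+1})}{Q_k}-1\Bigr|\leq2\kappa_k^{1/2}2^{-sk^2/2}.
\]
The last bound is summable. So, for $p$ large, $w=(t_k)_{k\geq p}$ is a line and $Z(v_k)/N_k(w)$ has a positive finite limit. Hence $\Delta(w)\geq s$. As $Z_k(t_k)\geq Z(v_k)$, Lemma~\ref{dicho} shows that $w$ is active. But $h(w)=h_R(x)\in H$, which contradicts the choice of $s$.

At most $2^{sk^2+O(k\log k)}$ cubes of $\Lambda_{k^2}$ follow some segment $v$ with $Z(v)\leq2^{sk^2}$. By \eqref{small}, every $x$ with $h_R(x)\in H$ lies in such a cube for infinitely many $k$. These points thus form a set of dimension at most $s$, and Theorem~\ref{formula} is proven.

We turn to Theorem~\ref{finite}. For $\omega\in\Omega_0$, let $\mathcal W(\omega)$ be the set of active lines with $\Delta(w)>\eps$. Suppose that $\omega,\omega'\in\Omega_0$ satisfy
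\begin{equation}\label{close}
\max_c|z_k(c)(\omega)-z_k(c)(\omega')|\leq\eps\quad\text{for infinitely many }k.
\end{equation}
A line of $\mathcal W(\omega)$ then satisfies condition (\ref{db}) of Lemma~\ref{dicho} at $\omega'$. By symmetry, $\mathcal W(\omega)=\mathcal W(\omega')$.

The vectors $z_k$ lie in a cube of side $d$ and dimension $M^{3^d}$, which is covered by $n=\lceil d/\eps\rceil^{M^{3^d}}$ boxes of side $\eps$. Among any $n+1$ outcomes, two have their vectors $z_k$ in a common box for each $k$. Some pair does so infinitely often, and thus satisfies \eqref{close}. Hence $\mathcal W$ takes at most $n$ values. By Theorem~\ref{formula}, $\mathcal W$ determines $\max(d_R,\eps)$.

Let $\Delta(w)>\eps$. By Lemma~\ref{dicho}, the indicator of $\{z_k(\bar t_k)>u_k(w)-\eps\}$ converges on $\Omega_0$ to the indicator that $w$ is active. This gives \eqref{probactive}. Finally, for each pair of distinct values of $\mathcal W$, pick a line that belongs to only one of them. Knowing which of these finitely many lines are active determines $\mathcal W$. Its law therefore follows from \eqref{probactive} by inclusion and exclusion.

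\section{Proof of Theorem \ref{laws}}\label{proof3}

Note first that $d_R(h)$ is measurable. For $\max(d_R(h),0)$ this follows from Theorem~\ref{finite}, and $\{E_h\neq\emptyset\}$ is the projection of a jointly measurable set.

\subsection{Necessity}

Let $\Sigma$ be the set of positive values taken by $d_R(h)$ on $\Omega_0$. Let $s_1>\cdots>s_r$ be elements of $\Sigma$, taken at outcomes $\omega_1,\ldots,\omega_r$. Let $\eps>0$ be smaller than $s_r/3$ and than all the gaps $s_i-s_{i+1}$. By Theorem~\ref{formula}, there are lines $w^i$ with $h(w^i)=h$ and $\Delta(w^i)>s_i-\eps$ such that $w^i$ is active at $\omega_i$. By the same theorem, $w^i$ is not active at $\omega_l$ for $l>i$.

Fix a large $k$. Let $c_i$ be the configuration of $w^i$ at step $k$, and let $x_i=z_k(c_i)(\omega_i)$. Since $w^i$ is active at $\omega_i$ and $P_k\leq1$,
\[
x_i\geq u_k(w^i)-\eps\geq\Delta(w^i)-2\eps\geq s_i-3\eps.
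\]
So the interval $J_i=(x_i-s_i+3\eps,x_i]$ is included in $[0,d]$. If $l>i$ and $c_l=c_i$, then Lemma~\ref{dicho} at $\omega_l$ gives
\[
x_l\leq u_k(w^i)-\Delta(w^i)+\eps\leq x_i-s_i+3\eps,
\]
so $J_l$ and $J_i$ are disjoint. Summing lengths over the $M^{3^d}$ configurations and letting $\eps\to0$, we get $s_1+\cdots+s_r\leq dM^{3^d}$. This proves that (\ref{lawsa}) implies (\ref{lawsb}), and the last assertion of the theorem.

\subsection{Sufficiency}

Our models have an absorbing \emph{dead} state, whose coefficients vanish. All other states are \emph{living}, and have coefficients equal to $2^{-hj}$ at generation $j$. Let $\Theta$ be the set of limits of the living branches. It is compact, and a point outside it has a neighborhood that meets no living cube of large generation. By Proposition~\ref{leaders}, $E_h=\Theta$.

A dead root gives the point mass at $-\infty$. For $s\in[0,d]$, let a living cube of generation $j$ keep all its sons alive if $\lfloor s(j+1)/d\rfloor>\lfloor sj/d\rfloor$, and only its first son otherwise. By Proposition~\ref{Theta}, this gives the point mass at $s$. Finite mixtures are obtained by taking a disjoint union of state spaces and a random root state. It thus suffices to realize
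\[
\pi=\sum_{i\geq1}\pi_i\delta_{s_i},\qquad \pi_i>0,\qquad s_1>s_2>\cdots>0,
\]
when $\sum_is_i$ is as small as we wish. We may therefore suppose that the numbers
\[
b_i=1-\prod_{l\geq i}\frac{1-s_l}{1+s_l}
\]
lie in $(0,1/2)$. They decrease strictly to zero and satisfy
\begin{equation}\label{bs}
\frac{b_i-b_{i+1}}{2-b_i-b_{i+1}}=s_i.
\end{equation}

\smallskip
$\bullet$ \emph{The model.} Write $L=2^r$, and call the generations from $L$ to $2L$ the \emph{cycle} $r$. Put
\[
g_{r,i}=\lceil(b_i+b_{i+1})L\rceil,\qquad p_{r,i}=2^{-b_{i+1}L-r},\qquad\eps_r=\sum_{n\geq r}(n+1)^22^{-n},
\]
so that
\begin{equation}\label{gain}
2^{b_iL-r}\leq2^{g_{r,i}}p_{r,i}\leq2\cdot2^{b_iL-r}.
\end{equation}
Choose integers $2\leq n_1<n_2<\cdots$ such that $2\eps_{n_i-1}<\min(\pi_i,\pi_{i+1})$ and such that, for all $r\geq n_i$,
\begin{equation}\label{ni}
L>g_{r,1}>\cdots>g_{r,i}\geq1\qquad\text{and}\qquad\exp(-2^{g_{r,i}}p_{r+1,i})\leq2^{-r}.
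\end{equation}
This is possible because $2^{g_{r,i}}p_{r+1,i}\geq2^{(b_i-b_{i+1})L-r-1}$. We say that \emph{gate} $i$ is open in cycle $r$ if $r\geq n_i$. At most $r$ gates are open in cycle $r$.

Let $\alpha=(\alpha_i)_{i\geq1}$ be a sequence in $[0,1]$, to be chosen later. There are three living states, called \emph{seed}, \emph{holder} and \emph{worker}. The root is a seed, and the rules in cycle $r$ are as follows.
\begin{itemize}
\item[--] The first son of a seed is a seed (at every generation).
\item[--] The first son of a holder is a holder, unless this son has generation $2L$.
\item[--] The first two sons of a worker are workers, or holders if their generation is $2L$.
\item[--] If gate $i$ is open, the second son of a holder of generation $2L-g_{r,i}-1$ is a worker with probability $p_{r,i}$. If $r=n_i$, the second son of the seed of that generation is a worker with probability $\alpha_i$. Such workers are said to be \emph{born at gate $i$}.
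\end{itemize}
All other sons are dead. A worker born at gate $i$ has $2^{g_{r,i}}$ holders as descendants at the end of the cycle, and all the holders of generation $2L$ arise in this way.

\smallskip
$\bullet$ \emph{Stabilization.} Let $I_r$ be the least gate at which a worker is born in cycle $r$, with $I_r=\infty$ if there is none. After a birth at gate $l$ in cycle $r$, the conditional probability that none of the resulting holders gives birth at gate $l$ in cycle $r+1$ is at most $2^{-r}$, by \eqref{ni}. Hence
\begin{equation}\label{down}
\prob(I_{r+1}>I_r)\leq2^{-r}.
\end{equation}
Let $r\geq n_i$, and let $H_r$ be the number of holders of generation $2^r$. Given $H_r$, the births at the different gates of cycle $r$ are independent. The seed gives birth at most once in the cycle. Using $H_r(1-p_{r,i})^{H_r}\leq1/p_{r,i}$ and \eqref{gain}, we obtain
\[
\esp\bigl[H_{r+1}\ind_{\{I_r>i\}}\bigr]\leq\frac1{p_{r,i}}\sum_{l>i\text{ open}}2^{g_{r,l}}p_{r,l}+2^{g_{r,i+1}}\leq(2r+2)\,2^{2b_{i+1}L}.
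\]
In cycle $r+1$, the seed does not give birth at any gate $l\leq i$. Each holder does so with probability at most $r2^{-2b_{i+1}L-r-1}$. Therefore
\begin{equation}\label{up}
\prob(I_r>i\geq I_{r+1})\leq r(r+1)2^{-r}.
\end{equation}
By \eqref{down} and \eqref{up}, $I_r$ converges almost surely to some $I\in\{1,2,\ldots,\infty\}$, and
\begin{equation}\label{stab}
|\prob(I\leq i)-\prob(I_r\leq i)|\leq\eps_r\qquad(r\geq n_i).
\end{equation}

\smallskip
$\bullet$ \emph{Choice of $\alpha$.} Let $\Gamma_i(\alpha)=\prob(I\leq i)$ and $\Pi_i=\pi_1+\cdots+\pi_i$, with $\Gamma_0=\Pi_0=0$. By \eqref{stab}, $\Gamma_i$ is a uniform limit of polynomials in finitely many coordinates of $\alpha$. So it is continuous in the product topology.

If $\alpha_i=1$, then $I_{n_i}\leq i$, and so $\Gamma_i\geq1-\eps_{n_i}>\Pi_i$. If $\alpha_i=0$, a birth in cycle $n_i$ requires a birth in cycle $n_i-1$, when only gates less than $i$ are open. In that case \eqref{stab} gives
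\[
\Gamma_i\leq\Gamma_{i-1}+2\eps_{n_i-1}<\Gamma_{i-1}+\pi_i.
\]
Consider the map that sends $\alpha$ to the sequence of the numbers $\alpha_i+\Pi_i-\Gamma_i(\alpha)$, each truncated to $[0,1]$. By Schauder's theorem, it has a fixed point in the Hilbert cube. At this point, suppose that $\Gamma_{i-1}=\Pi_{i-1}$. The inequality $\Gamma_i<\Pi_i$ would force $\alpha_i=1$, and $\Gamma_i>\Pi_i$ would force $\alpha_i=0$. Both contradict the bounds above. By induction, $\Gamma_i=\Pi_i$ for all $i$. With this choice of $\alpha$, we have $\prob(I=i)=\pi_i$ for all $i$, and $I$ is almost surely finite.

\smallskip
$\bullet$ \emph{Dimension of $\Theta$.} It remains to prove that $\dim\Theta=s_I$ almost surely. Every living branch, except that of the seed, passes through one gate in each late cycle. The lower limit of the indices of these gates is at least $I$.

Fix $l\geq1$ and a holder of generation $2^q$. Count its descendants of generation $L=2^r>2^q$ that are holders and have used only gates at least $l$. By \eqref{gain}, their expected number is at most
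\begin{equation}\label{mean}
\prod_{n=q}^{r-1}2n\,2^{b_l2^n-n}\leq2^{b_lL}.
\end{equation}
On average, they give birth to at most $2^{(b_l-b_{l+1})L}$ workers at gate $l$ in cycle $r$. These workers have generation at least $(2-b_l-b_{l+1})L-1$. Use these cubes as a cover, and take the union over the countably many initial holders. By \eqref{bs}, the branches whose lower limit of gates equals $l$ almost surely give a set of dimension at most $s_l$. By \eqref{mean}, those whose gates tend to infinity give a set of dimension at most $b_l$ for every $l$, hence at most zero. So $\dim\Theta\leq s_I$.

Conversely, take a worker born at gate $i$ in some cycle $q$. Keep only those descendants that go through gate $i$ in every later cycle, discarding the holders once they have passed that gate. In this subtree the reproduction law depends only on the generation, so Proposition~\ref{Theta} applies to it. In cycle $r$, the binary logarithm of its mean size is $b_iL+O(r^2)$ before the gate. It drops to $(b_i-b_{i+1})L+O(r^2)$ at generation $2L-g_{r,i}$, and then increases by one per generation. By \eqref{bs}, its parameter $\theta$ equals $s_i$. If the subtree is infinite, it therefore almost surely yields a subset of $\Theta$ of dimension $s_i$.

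By \eqref{ni}, the subtree is infinite with conditional probability at least $1-\sum_{r\geq q}2^{-r}\geq1/2$. On $\{I=i\}$, a worker is born at gate $i$ in every late cycle. By L\'evy's zero-one law, one of these subtrees is almost surely infinite on that event. So $\dim\Theta\geq s_I$, and Theorem~\ref{laws} is proven.

\section{Proof of Theorem \ref{two}}\label{proof4}

We realize the chain by giving each $\lambda\in\Lambda_j$ two vectors $\zeta^0_\lambda$ and $\zeta^1_\lambda$, with laws $\nu_{0,j}$ and $\nu_{1,j}$. All these vectors, the root state and the $\xi_\lambda$ are independent, and the sons of $\lambda$ receive the states $\zeta^{X_\lambda}_\lambda$. Choose $c_0>0$ such that $\prob(|\xi_\lambda|<c_0)<2^{-d}$. We call a cube $\lambda$
\begin{itemize}
\item \emph{marked} if $\zeta^0_\lambda\neq(0,\ldots,0)$;
\item \emph{good} if $|\xi_\lambda|\geq c_0$;
\item \emph{strong} if it is marked, and it and all its sons are good.
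\end{itemize}
The cubes of $\Lambda_j$ are strong independently of one another, with probability $p_0\eta_j$ for some constant $p_0>0$. Either a marked cube or one of its sons is in state $1$. Hence
\begin{equation}\label{strong}
\ell_Q\geq c_02^{-\uh(j+1)}\quad\text{whenever $Q$ contains a strong cube of generation $j$.}
\end{equation}

The following three facts hold almost surely. First, $\max_{\lambda\in\Lambda_j}|\xi_\lambda|\leq2^{o(j)}$, by the moment assumption. Second, every branch contains infinitely many good cubes. Indeed, a given cube has a chain of $n$ successive descendants that are not good with probability at most $(2^d\prob(|\xi_\lambda|<c_0))^n$. Third, by Markov's inequality, $\Lambda_j$ contains at most $2^{(\beta+o(1))j}$ marked cubes, and there are finitely many marked cubes in all if $\beta=-\infty$.

The first two facts show that $\uh\leq h_R\leq\oh$ everywhere and that $h_R=\uh$ on $\Theta$. This settles the case where $F$ occurs.

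If $\beta>0$, let $\mathcal J$ be an infinite set of large integers along which the upper limit defining $\beta$ is attained, and put $m_j=\lfloor d^{-1}\log_2(2^{dj}\eta_j/j^3)\rfloor$. If $\beta=0$, let $\mathcal J$ be the set of even integers or that of odd integers, chosen so that $\sum_{j\in\mathcal J}2^{dj}\eta_j=\infty$, and put $m_j=0$. In both cases, $dm_j/j\to\beta$ along $\mathcal J$.

Let $\beta>0$ and $j\in\mathcal J$. The probability that some cube of $\Lambda_{m_j}$ contains no strong cube of generation $j$ is at most $2^{dj}\exp(-p_0j^3)$. By the Borel--Cantelli lemma and \eqref{strong}, $h_R\leq d\uh/\beta$ everywhere. So $h_R\leq h_*$ in all cases, and the case $\beta=d$ is settled. From now on $\beta<d$, so that $\uh<h_*$.

\subsection{Upper bounds and the exponent $h_*$}

For $\delta\in(0,1]$, let $L_\delta$ be the set of points $x$ such that $\dist(x,\lambda)<2^{-\delta\gene{\lambda}}$ for infinitely many marked cubes $\lambda$. The bound on the number of marked cubes gives $\dim L_\delta\leq\beta/\delta$. In particular, $\leb(L_\delta)=0$ if $\delta>\beta/d$. The next lemma adapts a decomposition from \cite[Section~4]{D08}.

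\begin{lem}\label{decomp}
If $h_R(x)<\alpha<\oh$, then $x\in\Theta\cup L_{\uh/\alpha}$.
\end{lem}

\begin{proof}
Let $h_R(x)<\alpha'<\alpha$, and let $(\lambda_n)$ be a branch with limit $x$. For infinitely many $n$, some cube $\lambda\subseteq3\lambda_n$ of generation $j\geq n$ satisfies $|C_\lambda|\geq2^{-\alpha'n}$. For large $n$, this forces $X_\lambda=1$ and $\uh j\leq(\alpha'+o(1))n$. Hence
\[
\dist(x,\lambda)\leq2^{1-n}<2^{-\uh j/\alpha}.
\]
Let $\lambda^*\supseteq\lambda$ be the largest cube such that all the cubes from $\lambda^*$ down to $\lambda$ are in state $1$. Unless $\lambda^*$ is the root, its father is marked. This father contains $\lambda$ and has a smaller generation. So $x\in L_{\uh/\alpha}$ if the generations of the cubes $\lambda^*$ are unbounded. Otherwise, the same $\lambda^*$ occurs for infinitely many $n$. A diagonal argument then yields a branch with limit $x$ that stays in state $1$ from $\lambda^*$ on.
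\end{proof}

Letting $\alpha$ decrease to $h$, we get $d_R(h)\leq\beta h/\uh$ for $\uh<h<h_*$. Likewise $d_R(\uh)\leq\max(\beta,\dim\Theta)$. The lemma also shows that almost every point outside $\Theta$ belongs to $E_{h_*}$.

Let $O$ be the set of points $x$ such that all small enough cubes containing $x$ are in state $0$. Condition on the states up to generation $j$. Each point of a cube of $\Lambda_j$ in state $0$ then belongs to $O$ with probability at least $1-\sum_{i\geq j}\eta_i$. This tends to one, because $\beta<d$. Outside $F$, such a cube exists for infinitely many $j$. By Fubini's theorem and L\'evy's zero-one law,
\begin{equation}\label{Opos}
\leb(O)>0\quad\text{almost surely outside }F.
\end{equation}
Almost every point is the limit of only one branch, so $\leb(O\cap\Theta)=0$. Hence $d_R(h_*)=d$ outside $F$. As $\Theta\subseteq E_{\uh}$, the proof is complete if $\beta=-\infty$.

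\subsection{Lower bounds}

Let $0\leq\beta<d$. We must prove that, almost surely outside $F$, $d_R(h)\geq\beta h/\uh$ for all $h\in[\uh,h_*)$. The large intersection argument of \cite{D08} needs $\Theta$ to be Lebesgue-null, which may now fail. We use instead a Cantor construction inside sets of positive measure that keep away from the marked cubes. For $\beta=0$, it replaces the nested intervals of \cite{J99,D08}.

A \emph{profile} is an eventually constant sequence $\sigma=(\sigma_j)_{j\geq J}$ of rationals in $(\beta/d,1]$, starting at any integer $J\geq0$. We denote its final value by $\sigma_\infty$. For a dyadic cube $Q$, consider the compact set
\[
K(Q,\sigma)=\bigl\{x\in\overline Q\:\big|\:\dist(x,\lambda)\geq2^{-\sigma_jj}\text{ for all }j\geq J\text{ and all marked }\lambda\in\Lambda_j\bigr\}.
\]
The conditions coming from the generations at least $j$ remove a set of measure at most
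\begin{equation}\label{tail}
2^{(\beta-d\sigma_\infty+o(1))j}.
\end{equation}
The \emph{density} of a set $K$ in a cube $Q$ is $\leb(K\cap Q)/\leb(Q)$.

\begin{lem}\label{step}
With probability one, the following holds for every $K=K(Q,\sigma)$ with $\leb(K)>0$ and every rational $\tau\in(\beta/d,\sigma_\infty)$. For infinitely many $j\in\mathcal J$, there are at least $\leb(K)2^{dm_j}/2$ cubes of generation $\lceil\tau j\rceil$, lying in distinct cubes of $\Lambda_{m_j}$, such that each of them contains a strong cube of generation $j$ and $K$ has density at least $1/4$ in each of them.
\end{lem}

\begin{proof}
There are countably many triples $(Q,\sigma,\tau)$, so we fix one. Define $K_j\supseteq K$ in the same way as $K$, using only the marked cubes of generation less than $j$. Let $U_j$ be the union of the cubes of generation $\lceil\tau j\rceil$ in which $K_j$ has density at least $1/2$. By Lebesgue's density theorem, $\liminf_j\leb(U_j)\geq\leb(K)$.

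Let $\mathcal H_j$ be generated by the variables $\zeta^0_\lambda$ and $\xi_\lambda$ with $\gene{\lambda}<j$. The set $U_j$ is $\mathcal H_j$-measurable. The set of strong cubes of generation $j$ is independent of $\mathcal H_j$ and is $\mathcal H_{j+2}$-measurable. Call a cube of $\Lambda_{m_j}$ \emph{successful} if it contains a strong cube of generation $j$ that is included in $U_j$.

Suppose that $\beta>0$. The set $U_j$ has density at least $1/j$ in at least $(\leb(U_j)-1/j)2^{dm_j}$ cubes of $\Lambda_{m_j}$. The conditional probability that one of these is not successful is at most $2^{dj}\exp(-p_0j^2)$, which is summable.

Suppose that $\beta=0$. Given $\mathcal H_j$, the root is successful with probability at least $1-\exp(-p_02^{dj}\eta_j\leb(U_j))$. On $\{\leb(K)>0\}$, the sum of these numbers over $\mathcal J$ diverges. Since the elements of $\mathcal J$ differ by at least two, the conditional Borel--Cantelli lemma applies.

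In both cases, almost surely on $\{\leb(K)>0\}$, there are at least $\frac34\leb(K)2^{dm_j}$ successful cubes for infinitely many $j\in\mathcal J$. In each of them, select a cube of generation $\lceil\tau j\rceil$ that is included in $U_j$ and contains a strong cube of generation $j$. If $K$ has density less than $1/4$ in a selected cube, then $K_j\setminus K$ has density at least $1/4$ there. By \eqref{tail}, the number of such cubes is at most
\[
4\cdot2^{d\lceil\tau j\rceil}\leb(K_j\setminus K)\leq2^{(\beta-d(\sigma_\infty-\tau)+o(1))j}=o(2^{dm_j}).
\]
We discard them.
\end{proof}

Fix an outcome outside $F$ for which all the preceding almost sure statements hold. Almost every point of $O$ lies outside $L_1$ and outside the boundaries of the dyadic cubes. By \eqref{Opos} and the density theorem, there are a cube $\lambda$ in state $0$ and a cube $Q_0$, whose closure lies in the interior of $\lambda$, with the following property. If $\sigma^0$ is the profile equal to $1$ from $J=\gene{\lambda}$ on, then $K_0=K(Q_0,\sigma^0)$ has density at least $1/2$ in $Q_0$.

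A branch with limit in $K_0$ passes through $\lambda$ and meets no marked cube from there on. It therefore remains in state $0$. Hence $K_0\cap\Theta=\emptyset$.

Let $h\in[\uh,h_*)$. Put $\delta=\uh/h\in(\beta/d,1]$ and $s=\beta/\delta<d$. Choose rationals $\tau_r\in(\beta/d,\delta)$ that tend to $\delta$. Choose also a nonincreasing sequence of rationals $\delta_r\in[\delta,1]$ that tends to $\delta$, with $\delta_0=1$. We build a tree of pairs $(Q,\sigma)$, rooted at $(Q_0,\sigma^0)$. For a node of rank $r$, the profile has final value $\delta_r$, and $K(Q,\sigma)$ has density at least $1/8$ in $Q$.

Given such a node, apply Lemma~\ref{step} with $\tau=\tau_r$. Take $j>r$ so large that $n=\lceil\tau_rj\rceil>\gene{Q}$ and, if $\beta>0$, so large that
\begin{equation}\label{jlarge}
\gene{Q}\leq m_j\leq n\qquad\text{and}\qquad16\cdot2^{-d(m_j-\gene{Q})}\leq2^{-sn}.
\end{equation}
This is possible because $s\tau_r<\beta$. The lemma provides at least $2^{d(m_j-\gene{Q})}/16$ cubes $Q'\subseteq Q$ of generation $n$. For each of them, let $\sigma'$ be obtained from $\sigma$ by replacing the value $\delta_r$ with $\delta_{r+1}$ from a late generation on. By \eqref{tail}, this generation can be chosen so that $K(Q',\sigma')$ has density at least $1/8$ in $Q'$. The pairs $(Q',\sigma')$ are the sons of the node. Note that $K(Q',\sigma')\subseteq K(Q,\sigma)$.

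Along an infinite path of this tree, the compact sets decrease to a point $x\in K_0$, which is the limit of the branch through the corresponding cubes. By \eqref{strong} and $\tau_r\to\delta$, we have $h_R(x)\leq\uh/\delta=h$. As $\delta_r\to\delta$, the point $x$ lies in no $L_{\delta'}$ with $\delta'>\delta$. It does not lie in $\Theta$ either, so Lemma~\ref{decomp} gives $h_R(x)\geq h$. Thus $x\in E_h$. In particular $E_h\neq\emptyset$, which is what we need if $\beta=0$.

If $\beta>0$, give $Q_0$ the mass $2^{-s\gene{Q_0}}$, and share the mass of each node equally among its sons. This defines a measure $\mu$ on the branches. By \eqref{jlarge} and induction, $\mu(Q)\leq2^{-s\gene{Q}}$ at every node. Let $\lambda'\subseteq Q$ be a cube of generation $l$. If $\gene{Q}\leq l\leq m_j$, it contains at most $2^{d(m_j-l)}$ sons of the node, so
\[
\mu(\lambda')\leq16\,\mu(Q)\,2^{-d(l-\gene{Q})}\leq16\cdot2^{-sl}.
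\]
If $m_j\leq l\leq n$, it contains at most one son, so $\mu(\lambda')\leq2^{-sn}\leq2^{-sl}$. The mass distribution principle gives $d_R(h)\geq s=\beta h/\uh$. The construction works for every $h\in[\uh,h_*)$ on the same event, and Theorem~\ref{two} follows.

\end{document}
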